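\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks]{hyperref}
\usepackage{booktabs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Jac}{Jac}
\newcommand{\QQ}{{\mathbb{Q}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\Qbar}{{\overline{\QQ}}}
\newcommand{\calE}{{\mathcal{E}}}
\newcommand{\tors}{{\mathrm{tors}}}

\begin{document}

\title[Large torsion with a fixed elliptic factor]
{Genus-$2$ Jacobians with large torsion\\ and a fixed elliptic factor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Howe constructed infinitely many genus-$2$ curves over $\QQ$, all covering one
elliptic curve, whose Jacobians have a rational point of order~$48$. We
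construct such a family with torsion subgroup $\ZZ/2\ZZ\times\ZZ/48\ZZ$, as
well as families with points of order $27$ and~$36$. Using a recent
$2$-converse theorem, we also obtain a family with torsion subgroup
$(\ZZ/2\ZZ)^3\times\ZZ/16\ZZ$.

We then show that these results are best possible for families of this kind. A
finite group embeds in the Mordell--Weil groups of the Jacobians of infinitely
many genus-$2$ covers of bounded degree of some fixed elliptic curve over $\QQ$
if and only if it embeds in one of $24$ explicit groups.
\end{abstract}

\maketitle

\section{Introduction}
\label{S:intro}

Mazur's theorem~\cite{Mazur} lists the torsion subgroups of elliptic curves
over~$\QQ$, and every group on the list occurs infinitely often. For Jacobians
of genus-$2$ curves there is not even a conjectural list, and several of the
known groups have been seen only a few times. Balakrishnan, Najman, Shnidman,
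and Sutherland~\cite{BNSS} give a recent census. As they do, we write
$[n_1,\ldots,n_r]$ for $\ZZ/n_1\ZZ\times\cdots\times\ZZ/n_r\ZZ$.

The largest known groups come from gluing two elliptic curves. In this way Howe,
Lepr\'evost, and Poonen~\cite{HLP} obtained infinite families with a point of
order~$60$, and with the group $[2,2,4,8]$ of order~$128$. Howe~\cite{Howe}
found one Jacobian with a point of order~$70$ and an infinite family with a
point of order~$48$. By his account, the orders then known to occur infinitely
often were $1,\ldots,26$ and $30$, $32$, $35$, $40$, $45$, $48$, $60$, while
for $27$, $28$, and $36$ there were only finitely many examples. Platonov and
Fedorov~\cite{PF} later gave an infinite family for~$28$.

The curves in Howe's order-$48$ family are all double covers of a single
elliptic curve. In this paper we determine exactly which groups can be reached
by families of this kind. Throughout, `infinitely many curves' means infinitely
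many isomorphism classes over~$\Qbar$. Call a finite abelian group $G$
\emph{attainable} if there are an elliptic curve $E$ over $\QQ$ and an integer
$d$ with the following property: infinitely many genus-$2$ curves $C$ over $\QQ$
have a nonconstant map $C\to E$ over $\QQ$ of degree at most $d$, and have a
subgroup of $(\Jac C)(\QQ)$ isomorphic to~$G$.

\begin{theorem}
\label{T:main}
A finite abelian group is attainable if and only if it embeds in one of the $24$
groups of Table~\textup{\ref{T:groups}}. Each group in the table is the full
rational torsion subgroup of the Jacobians of infinitely many genus-$2$ curves
over $\QQ$, all of them covers of degree $2$ or $3$ of one elliptic curve.
\end{theorem}

\begin{table}[ht]
\begin{center}
\begin{tabular}{ll}
\toprule
Generators & Groups\\
\midrule
$1$ & $[21]^*$, $[27]$, $[35]^*$, $[36]$, $[40]^*$, $[45]^*$, $[60]^*$\\[.5ex]
$2$ & $[2,14]$, $[2,18]$, $[2,30]$, $[2,48]$, $[3,9]^*$, $[3,24]$,\\
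    & $[4,12]$, $[4,16]$, $[5,10]^*$, $[6,12]^*$, $[8,8]^*$\\[.5ex]
$3$ & $[2,2,10]$, $[2,2,24]^*$, $[2,6,6]^*$\\[.5ex]
$4$ & $[2,2,2,6]$, $[2,2,2,16]$, $[2,2,4,8]^*$\\
\bottomrule
\end{tabular}
\end{center}
\vskip1ex
\caption{The maximal attainable groups. Infinite families containing the starred
groups were found in~\cite{HLP}.}
\label{T:groups}
\end{table}

\begin{corollary}
\label{C:orders}
The cyclic group of order $N$ is attainable if and only if $N\le 10$ or
\[
N\in\{12,14,15,16,18,20,21,24,27,30,35,36,40,45,48,60\}.
\]
\end{corollary}

In particular, Howe's group $[48]$ can be enlarged to $[2,48]$ and no further,
and the orders $27$ and $36$ occur infinitely often. Individual Jacobians with
points of order $27$ and $36$ are listed in~\cite[Table~2]{Howe}, and
Sutherland~\cite{Sutherland} reports split Jacobians with the groups $[27]$,
$[2,48]$, $[3,24]$, $[4,16]$, and $[2,2,16]$. To our knowledge the infinite
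families for $[27]$, $[36]$, and $[2,48]$ are new, and we know of no earlier
example at all of $[2,2,2,16]$, whose order equals the record of~\cite{HLP}.
We do not find a point of order greater than~$70$. Indeed,
Corollary~\ref{C:orders} shows that families with a fixed factor and bounded
degree stop at order~$60$.

One step of the proof relies on a result that has so far appeared only in
preprints. To show that $[2,2,2,16]$ is attainable we apply the $2$-converse
theorem of~\cite{Kriz,OpenAI} to one explicit elliptic curve. The other $23$
entries of the table, the `only if' half of Theorem~\ref{T:main}, and
Corollary~\ref{C:orders} do not depend on it.

Two ideas that we use throughout come from~\cite{HLP}: dividing a point on a
glued surface by matching Kummer classes, which is also the basis of
\cite[\S3]{Howe}, and interpreting gluing problems in terms of twisted modular
curves. We put them in the form we need in Section~\ref{S:gluing}. We treat
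$[2,48]$ in Section~\ref{S48}, the orders $27$ and $36$ in Section~\ref{S27},
the group $[2,2,2,16]$ in Section~\ref{S128}, and the rest of the table in
Section~\ref{S:rest}. In Section~\ref{S:bound} we show that the table is
complete.

\section{Gluing with one curve fixed}
\label{S:gluing}

Let $E$ and $F$ be elliptic curves over $\QQ$, let $n\ge2$, and let
$\psi\colon E[n]\to F[n]$ be an isomorphism of Galois modules that inverts the
Weil pairing; we call such a $\psi$ an \emph{anti-isometry}. (For $n=2$ every
isomorphism qualifies.) The quotient $J$ of $E\times F$ by the graph of $\psi$
is a principally polarized abelian surface, the \emph{$n$-gluing} of $E$ and $F$
along~$\psi$. We use the following standard facts; see \cite{Kuhn},
\cite[Theorem~3]{Kani}, \cite[Propositions~3 and~4]{HLP}, and~\cite[\S5]{BHLS}.
\begin{itemize}
\item Suppose $n$ is $2$ or $3$, and $\psi$ is not the restriction of an isogeny
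of degree $n-1$ over~$\Qbar$. Then $J$ is the Jacobian of a genus-$2$ curve over
$\QQ$ that has degree-$n$ maps to $E$ and $F$ over~$\QQ$.
\item Suppose a genus-$2$ curve $C$ has a map of degree $d$ to an elliptic curve
$E_0$, all over~$\QQ$. Then $\Jac C$ is an $n$-gluing of two elliptic curves,
where $n\mid d$ and one of the two is isogenous to $E_0$ over~$\QQ$. If $d$ is
prime, that curve is $E_0$ itself.
\item A polarized abelian surface has only finitely many elliptic subgroups of a
given degree. So, for fixed $E$ and $n$, a set of gluings represents infinitely
many classes over $\Qbar$ if and only if $j(F)$ takes infinitely many values.
\end{itemize}

Let $\varphi\colon E\times F\to J$ be the quotient map. It is injective on each
factor. Define $\pi=(\pi_E,\pi_F)\colon J\to E\times F$ by
$\pi(\varphi(P,Q))=(nP,nQ)$. The kernel of $\pi_F$ is $\varphi(E\times 0)$, and
\begin{equation}
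\label{EQ:n}
\varphi(\pi(R)) = nR \quad\text{for all $R\in J(\Qbar)$.}
\end{equation}
For an elliptic curve $X$ we write $\delta\colon X(\QQ)\to H^1(\QQ,X[n])$ for
the Kummer map. We call a pair $(P,Q)\in E(\QQ)\times F(\QQ)$ \emph{compatible}
if $\psi_*\delta(P)=\delta(Q)$. For the next lemma,
compare~\cite[Proposition~12]{HLP}.

\begin{lemma}
\label{L:compatible}
The group $\pi(J(\QQ))$ is the set of compatible pairs. If $n=2$, then
\[
\#J(\QQ)[2] = \#E(\QQ)[2]\cdot
\#\{T\in E(\QQ)[2] : (T,\psi T)\text{ is compatible}\}.
\]
\end{lemma}

\begin{proof}
A point $\varphi(P',Q')$ is rational if and only if, for every Galois
automorphism $\sigma$, we have $\sigma P'-P'\in E[n]$ and
$\sigma Q'-Q'=\psi(\sigma P'-P')$. In that case $(nP',nQ')$ is rational and
compatible. Conversely, if $(nP',nQ')$ is compatible, then we can add an
$n$-torsion point to $Q'$ so that the two cocycles correspond exactly. For
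$n=2$, equation~\eqref{EQ:n} shows that $J[2]$ is the preimage under $\pi$ of
the graph of~$\psi$, and the kernel of $\pi$ is $\varphi(E[2]\times0)$.
\end{proof}

For $n=2$ and a curve $y^2=(x-e_1)(x-e_2)(x-e_3)$, we identify $\delta(P)$ as
usual with the triple of square classes $x(P)-e_i$, where a vanishing entry is
replaced by the product of the other two. The coordinates are indexed by the
points of order~$2$, and $\psi_*$ simply matches them up. If $e_1$ is rational
and $e_2$ is not, then $\delta(P)$ is determined by the square class of
$x(P)-e_2$ in $\QQ(e_2)$.

We write $E_N^t$ for Kubert's curve with a point of order $N$, as in
\cite[Table~3]{HLP}; the discriminants of these curves modulo squares are in
\cite[Table~4]{HLP}. We also use three models with full rational $2$-torsion
(compare \cite[Table~6]{HLP}).
\begin{itemize}
\item A curve with torsion $[2,6]$, with any chosen point of order $2$ moved to
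$(0,0)$, has the form
\begin{equation}
\label{EQ:26}
F_s\colon y^2 = x\bigl(x-(s+1)^3(s-3)\bigr)\bigl(x-(s-1)^3(s+3)\bigr)
\end{equation}
with $s\ne0,\pm1,\pm3$. The point $((s^2-1)^2,4(s^2-1)^2)$ has order~$3$.
\item A curve whose torsion contains $[2,4]$ has the form $y^2=x(x+a^2)(x+b^2)$.
Let $T_1,T_2,T_3$ be the points with $x=0,-a^2,-b^2$. The point
$Q=(ab,ab(a+b))$ satisfies $2Q=T_1$, so $\delta(T_1)$ is trivial, and
\begin{equation}
\label{EQ:24}
\begin{aligned}
\delta(T_2)=\delta(T_3)&=(-1,\ a^2-b^2,\ b^2-a^2),\\
\delta(Q)&=(ab,\ a(a+b),\ b(a+b)).
\end{aligned}
\end{equation}
\item A curve with torsion $[2,8]$ has the form $y^2=x(x+a^4)(x+b^4)$, where
$a,b,c$ are coprime nonzero integers with $a^2+b^2=c^2$ and $c>0$. For any choice
of the signs of $a$ and $b$, a point $P$ with $x(P)=ab(a+c)(b+c)$ is rational of
order~$8$, and
\begin{equation}
\label{EQ:28}
\delta(P)=\bigl(2ab,\ ac(b+c)(a+b),\ bc(a+c)(a+b)\bigr).
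\end{equation}
\end{itemize}

For $m\mid N$, let $X_1(m,N)$ be the geometrically connected modular curve that
classifies embeddings of $[m,N]$ with prescribed Weil pairing on the
$m$-torsion. For $m\ge2$, its genus is at most $1$ in exactly the following
cases (see~\cite{JKP}):
\begin{equation}
\label{EQ:genus}
\begin{aligned}
\text{genus $0$:}&\quad (2,2),(2,4),(2,6),(2,8),(3,3),(3,6),(4,4),(5,5);\\
\text{genus $1$:}&\quad (2,10),(2,12),(3,9),(4,8),(6,6).
\end{aligned}
\end{equation}

\begin{lemma}
\label{L:infinite}
Let $c\in\QQ^*$.
\begin{enumerate}
\item Let $g$ be a cubic over $\QQ$, and let $p$ be a prime of good reduction
for $y^2=g(t)$ at which $c$ has odd valuation. Suppose that $p\ge11$, or that
$p\ge5$ and $g$ splits over~$\QQ$. Then every affine rational point with $y\ne0$
on $cy^2=g(t)$ has infinite order.
\item Every affine rational point on the elliptic curve
$\lambda(\lambda-1)=cy^3$ with $\lambda\notin\{0,1,-1,2,1/2\}$ has infinite
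order.
\end{enumerate}
\end{lemma}

\begin{proof}
In (1), an element of inertia at $p$ acts as $-1$ on the prime-to-$p$ torsion,
and Mazur's theorem excludes rational points of order~$p$. So all rational
torsion is killed by~$2$. In (2), the curve has $j=0$, so its torsion subgroup
has order dividing~$6$. The points of order $3$ have $\lambda\in\{0,1\}$. A point
of order $2$ has $\lambda=1/2$, and its translates by the points of order $3$
have $\lambda\in\{-1,2\}$.
\end{proof}

A \emph{seed} for a finite group $G$ is an $n$-gluing $J_0$ of two curves $E$
and $F_0$, together with an embedding $G\subseteq J_0(\QQ)$. We do not require
$J_0$ to be a Jacobian. The \emph{type} of the seed is $(n,B)$, where
$B=\pi_{F_0}(G)$.

\begin{proposition}
\label{P:seed}
Suppose $G$ has a seed of one of the following kinds. Then $G$ is attainable by
covers of $E$ of degree~$n$.
\begin{enumerate}
\item[(a)] Type $(2,[3])$, $(2,[4])$, or $(2,[2,2])$.
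\item[(b)] Type $(2,[5])$, where the discriminant of $F_0$ has odd valuation at
some prime $p\ge11$.
\item[(c)] Type $(2,[6])$, where $F_0$ is $y^2=x(x^2+ax+b)$ with $(0,0)\in B$,
and $b(a^2-4b)$ has odd valuation at some prime $p\ge5$.
\item[(d)] Type $(2,[2,4])$, where $F_0$ is $y^2=x(x+a^2)(x+b^2)$, and
$ab(a^2-b^2)$ has odd valuation at some prime $p\ge5$.
\item[(e)] Type $(3,[2,2])$, where $j(F_0)\ne1728$.
\item[(f)] Type $(3,[3])$, where $F_0$ is $y^2+a_1xy+a_3y=x^3$ with $a_1\ne0$
and $27a_3/a_1^3\notin\{-1,2,1/2\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\psi_0$ be the anti-isometry of the seed. Write $B\cong[M_1,M_2]$ with
$M_1\mid M_2$, and let $W$ be the Galois module $\{Q\in F_0(\Qbar): nQ\in B\}$.
Consider pairs $(F,\iota)$, where $F$ is an elliptic curve and $\iota$ is an
embedding of the group scheme $W$ into $F$ that preserves the Weil pairing on
the $nM_1$-torsion. Since $nM_2\ge4$, these pairs have a fine moduli space $Y$
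over~$\QQ$, whose completion is a twist of $X_1(nM_1,nM_2)$. The seed gives a
rational point of~$Y$.

Given $(F,\iota)\in Y(\QQ)$, let $J$ be the gluing of $E$ and $F$ along
$\iota\psi_0$. The quotient of $E(\Qbar)\times W$ by the graph of $\psi_0$
contains $G$ and embeds equivariantly in $J(\Qbar)$, so $G$ embeds in $J(\QQ)$.
Also, $J$ is a Jacobian unless $j(F)$ lies in a certain finite set. It therefore
suffices to show that $Y(\QQ)$ is infinite. In case (a) this holds because $Y$
has genus~$0$. In the other cases $Y$ has genus~$1$, and it suffices to give a
nonconstant map from $Y$ to an elliptic curve over $\QQ$ of positive rank.

Let $F$ now be the universal curve over $\QQ(Y)$. It contains $B$ as a group of
rational points. Over $\Qbar(Y)$, all of $F[n]$ is rational and every point of
$B$ is divisible by~$n$. By Hilbert's Theorem~90, a function in $\QQ(Y)$ that is
an $n$th power in $\Qbar(Y)$ has the form $cy^n$ with $c\in\QQ$ and
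$y\in\QQ(Y)$.

In case (b) we have $F=E_5^t$ for some $t\in\QQ(Y)$, with discriminant
$g(t)=t(t^2-11t-1)$ modulo squares. In case (c) we can write $F$ as
$y^2=x(x^2+ax+b)$ with $a=1+6t-3t^2$ and $b=-16t^3$, and then $b(a^2-4b)$ is
$g(t)=-t(t+1)(9t+1)$ modulo squares. In case (d) we write $F$ as
$y^2=x(x+a^2)(x+b^2)$, and put $t=a/b$ and $g(t)=t^3-t$. In each case $g(t)$ is
a square in $\Qbar(Y)$, because there the discriminant is a square and $\delta$
vanishes on~$B$. So $Y$ maps to a curve $cy^2=g(t)$. Evaluating at the seed
shows that $c$ has odd valuation at~$p$, and Lemma~\ref{L:infinite}(1) shows
that the image of the seed has infinite order.

In cases (e) and (f) the discriminant of $F$ is a cube in $\Qbar(Y)$. In case
(e), let $\lambda$ be a Legendre parameter of~$F$. The discriminant is
$16\lambda^2(\lambda-1)^2$ modulo cubes, so $\lambda(\lambda-1)$ is a cube in
$\Qbar(Y)$. In case (f), write $F$ as $y^2+a_1xy+a_3y=x^3$ with $(0,0)\in B$,
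and put $\lambda=27a_3/a_1^3$. The discriminant is $a_1^3a_3^3(1-\lambda)$. The
function $y$ induces the descent homomorphism attached to $(0,0)$, and its value
at the point $(0,-a_3)$ of $B$ is $-a_3$, so $a_3$ is a cube in $\Qbar(Y)$.
Again $\lambda(\lambda-1)$ is a cube there. In both cases $Y$ maps to a curve
$\lambda(\lambda-1)=cy^3$, and Lemma~\ref{L:infinite}(2) applies to the image of
the seed.

All of these maps are nonconstant, because $j(F)$ is nonconstant.
\end{proof}

\section{Torsion points of order \texorpdfstring{$48$}{48}}
\label{S48}

Howe glues a fixed curve with a point of order $8$ to a varying curve with a
point of order~$6$, both with $2$-division field $\QQ(\sqrt{-7})$. The two
rational points of order $2$ must then correspond under the gluing. When all of
the $2$-torsion is rational they need not, and we take advantage of this.

\begin{theorem}
\label{T:48}
Let $E$ be the curve $y^2=x(x+81)(x+256)$, and let $(s,z,w)$ be a rational
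solution of
\begin{equation}
\label{EQ:48}
(s+1)(s-3)=15z^2,\qquad (s-1)(s+3)=6w^2.
\end{equation}
Then there is a $2$-gluing of $E$ and the curve $F_s$ of~\eqref{EQ:26} that is
the Jacobian of a genus-$2$ curve, and whose group of rational points contains
$[2,48]$. The system~\eqref{EQ:48} has infinitely many rational solutions.
\end{theorem}

\begin{proof}
None of $s=0,\pm1,\pm3$ gives a solution, so $F_s$ is an elliptic curve. Put
$\beta_2=(s+1)^3(s-3)$ and $\beta_3=(s-1)^3(s+3)$. Let $\psi$ send the points of
$E[2]$ with $x=-256,-81,0$ to the points of $F_s[2]$ with $x=0,\beta_2,\beta_3$,
respectively. If $\psi$ came from an isomorphism over $\Qbar$ we would have
$\beta_2/\beta_3=175/256$, but the two sides have square classes $10$ and~$7$.
So the gluing $J$ is a Jacobian.

The point $P=(-216,1080)$ of $E$ has order $8$; it corresponds to
$(a,b,c)=(4,-3,5)$ in~\eqref{EQ:28}. With the coordinates ordered as above,
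\[
\delta(P)=(40,-135,-216)=(10,-15,-6).
\]
For $T=(0,0)$ on $F_s$, equation~\eqref{EQ:48} gives
$\delta(T)=(\beta_2\beta_3,-\beta_2,-\beta_3)=(10,-15,-6)$. By
Lemma~\ref{L:compatible} and~\eqref{EQ:n} there is an $R\in J(\QQ)$ with
$2R=\varphi(P,T)$. Then $8R=\varphi(4P,0)$ has order~$2$, so $R$ and
$\varphi(E[2]\times0)$ generate a group $[2,16]$. The point of order $3$ on
$F_s$ enlarges this to $[2,48]$.

The genus-$1$ curve~\eqref{EQ:48} has the point $(9,2,4)$, and it maps to
$10y^2=t(t-1)(t-9)$ by $(t,y)=(s^2,3szw)$. The image $(81,216)$ of this point has
infinite order by Lemma~\ref{L:infinite}(1). So~\eqref{EQ:48} is an elliptic
curve of positive rank.
\end{proof}

\begin{remark}
An equation for the genus-$2$ curve is obtained by substituting the two ordered
triples of roots into \cite[Proposition~4]{HLP}.
\end{remark}

\section{Torsion points of order \texorpdfstring{$27$}{27}
         and \texorpdfstring{$36$}{36}}
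\label{S27}

The families in this section are $3$-gluings, parametrized by twists of
$X_1(3,9)$.

\subsection{Torsion points of order \texorpdfstring{$27$}{27}}
One of the curves found in Howe's search through small equations serves as a
seed.

\begin{theorem}
\label{T:27}
The group $[27]$ is attainable by covers of degree~$3$.
\end{theorem}

\begin{proof}
By \cite[Table~2]{Howe}, the Jacobian $J_0$ of the curve
\[
y^2+(2x^3+3x^2-3x+2)y=6x^3+6
\]
has a rational point $R$ of order~$27$. Completing the square gives the model
$y^2=(x^3+3x^2+4)(4x^3-3x+7)$. One checks that
\[
(x,y)\mapsto\left(\frac{24(1-x^2)}{x^3+3x^2+4},\
\frac{8(x^3-3x-14)\,y}{(x^3+3x^2+4)^2}\right)
\]
is a map of degree $3$ from this model to the elliptic curve
$F_0\colon y^2=x^3+(3x+16)^2$. So $J_0$ is a $3$-gluing of some curve $E$
with~$F_0$.

We have $\#F_0(\FF_5)=3$, so $\pi_{F_0}(R)$ has order $1$ or~$3$. It is nonzero,
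because $E$ has no rational point of order~$27$. Thus we have a seed of type
$(3,[3])$. The curve $F_0$ is isomorphic to $y^2+6xy+32y=x^3$, for which
$27a_3/a_1^3=4$. Proposition~\ref{P:seed}(f) applies.
\end{proof}

\subsection{Torsion points of order \texorpdfstring{$36$}{36}}

\begin{lemma}
\label{L:cube}
Let $E$ and $F$ be elliptic curves over $\QQ$, each with a rational point of
order~$3$. If the product of their discriminants is a cube, then there is an
anti-isometry $E[3]\to F[3]$.
\end{lemma}

\begin{proof}
Let $X$ be an elliptic curve over a field $k$ of characteristic $0$, with a
rational point $P$ of order~$3$. The maps $1\mapsto P$ and $Q\mapsto e_3(P,Q)$
give an extension
\[
0\to\ZZ/3\ZZ\to X[3]\to\mu_3\to0.
\]
Since $\operatorname{Hom}(\mu_3,\ZZ/3\ZZ)\cong\mu_3$, its class is an element
$\kappa(X)$ of $k^*/k^{*3}$, and $k(X[3])=k(\mu_3,\kappa(X)^{1/3})$.

Take $X$ to be the generic curve $y^2+a_1xy+a_3y=x^3$ over $\QQ(a_1,a_3)$. Its
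discriminant $\Delta$ is not a cube, but becomes one in the $3$-division field.
By Kummer theory $\kappa(X)=\Delta^\varepsilon$ for some $\varepsilon=\pm1$.
The same equality, with the same $\varepsilon$, then holds for every nonsingular
specialization. So our hypothesis says that $\kappa(F)=\kappa(E)^{-1}$. Hence
there is an isomorphism of Galois modules $E[3]\to F[3]$ that is the identity on
$\ZZ/3\ZZ$ and inversion on~$\mu_3$. It inverts the Weil pairing.
\end{proof}

\begin{theorem}
\label{T:36}
The groups $[36]$ and $[2,18]$ are attainable by covers of degree~$3$.
\end{theorem}

\begin{proof}
The curve $E_9^t$ has a point $Q$ of order~$9$. Moving $3Q$ to the origin gives
the model $y^2+a_1xy+a_3y=x^3$ with $a_1=t^3-3t^2+1$ and $a_3=t^3(t-1)^3$, whose
discriminant is
\[
t^9(t-1)^9(t^2-t+1)^3(t^3-6t^2+3t+1).
\]
Modulo cubes this is $9$ when $t=2$, and $153$ when $t=8$. The corresponding
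values of $27a_3/a_1^3$ are $-8$ and $(56/107)^3$.

For $[36]$, take $F_0=E_9^2$, and take $E$ to be the curve
\begin{equation}
\label{EQ:12}
y^2=x(x^2-183x+9216),
\end{equation}
which has the point $(24,360)$ of order $12$ and has discriminant
$-2^{24}3^75^3$. For $[2,18]$, take $F_0=E_9^8$, and take $E$ to be the
curve~\eqref{EQ:26} with $s=27/8$. Its discriminant
$2^{12}s^2(s^2-9)^2(s^2-1)^6$ is $153^2$ modulo cubes.

In both cases Lemma~\ref{L:cube} provides a $3$-gluing. Let $G$ be generated by
$\varphi(0,Q)$ and the image of the $2$-primary torsion of $E(\QQ)$. Then $G$ is
$[36]$ or $[2,18]$, respectively, and $\pi_{F_0}(G)=\langle3Q\rangle$.
Proposition~\ref{P:seed}(f) applies.
\end{proof}

\section{Torsion subgroups of order \texorpdfstring{$128$}{128}}
\label{S128}

For the group $[2,2,2,16]$ we do not have an explicit seed. We write down the
parametrizing curve, and then prove by a second descent that it has rational
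points.

\begin{theorem}
\label{T:128}
Let $E$ be the curve $y^2=x(x+1519^4)(x+720^4)$. Let $(u:v:z:w)$ be a rational
point on the genus-$1$ curve
\begin{equation}
\label{EQ:128}
31u^2+10v^2=2239z^2,\qquad 31u^2-10v^2=799w^2,
\end{equation}
and let $F$ be the curve $y^2=x(x+a^2)(x+b^2)$ with $a=31u^2$ and $b=10v^2$.
Then there is a $2$-gluing of $E$ and $F$ that is the Jacobian of a genus-$2$
curve, and whose group of rational points contains $[2,2,2,16]$.
\end{theorem}

\begin{proof}
No coordinate of a rational point of~\eqref{EQ:128} can vanish, so $F$ is an
elliptic curve. Let $\psi$ match the roots of the two cubics in the order
written. It does not come from an isomorphism, because $a/b$ is not a square up
to sign.

We have $1519^2+720^2=1681^2$, where $1519=31\cdot7^2$, $720=5\cdot12^2$, and
$1681=41^2$. Also $1519+720=2239$ and $1519-720=799$. By~\eqref{EQ:24}, on both
curves $\delta(T_1)$ is trivial and
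\[
\delta(T_2)=\delta(T_3)=(-1,\ 799\cdot2239,\ -799\cdot2239).
\]
By Lemma~\ref{L:compatible}, all $16$ points of $J[2]$ are rational. By
\eqref{EQ:28} and~\eqref{EQ:24}, there are points $P\in E(\QQ)$ of order $8$ and
$Q\in F(\QQ)$ of order $4$ with
\[
\delta(P)=(310,\ 31\cdot2239,\ 10\cdot2239)=\delta(Q).
\]
So the point $\varphi(P,Q)$ of order $8$ is twice a rational point.
\end{proof}

We will use the following $2$-converse theorem \cite[Theorem~1.1]{OpenAI}:
\emph{if an elliptic curve over $\QQ$ has a rational point of order $2$, and its
$2^\infty$-Selmer group has $\ZZ_2$-corank~$1$, then its Mordell--Weil rank
is~$1$.} We need it only for a congruent number curve, a case treated earlier by
Kriz~\cite{Kriz}.

\begin{theorem}
\label{T:descent}
The curve~\eqref{EQ:128} has infinitely many rational points. Consequently
$[2,2,2,16]$ is attainable by covers of degree~$2$.
\end{theorem}

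\begin{proof}
Let $N=2\cdot5\cdot17\cdot31\cdot47\cdot2239$, let $\calE$ be the curve
$y^2=x(x-N)(x+N)$, and let $S$ be its $2$-Selmer group. We order the coordinates
of $\delta$ as $(x,x-N,x+N)$. The torsion subgroup of $\calE(\QQ)$ is
$\calE[2]$.

\emph{The Selmer group.}
The third coordinate of an element of $S$ is positive, and
$\delta((0,0))=(-1,-N,N)$, so the positive triples form a subgroup $S^+$ of index
$2$ in~$S$. An element of $S^+$ can be written as
$(\sigma\tau,\alpha\sigma,\alpha\tau)$ for a unique factorization
$N=\alpha\beta\sigma\tau$ into positive integers. We denote this triple by
$\{\alpha,\beta,\sigma,\tau\}$. The corresponding $2$-covering of $\calE$ is
\begin{equation}
\label{EQ:cover}
\alpha u^2+\beta v^2=\sigma z^2,\qquad \alpha u^2-\beta v^2=\tau w^2.
\end{equation}
It always has real points, and it has $p$-adic points when $p\nmid N$. If $p$ is
an odd prime dividing $\alpha$, $\beta$, $\sigma$, or $\tau$, it has $p$-adic
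points if and only if both entries of
\begin{equation}
\label{EQ:local}
(\beta\sigma,-\beta\tau),\quad(\alpha\sigma,\alpha\tau),\quad
(-\alpha\beta,2\alpha\tau),\quad\text{or}\quad(\alpha\beta,2\alpha\sigma),
\end{equation}
respectively, are squares modulo~$p$. Among $-1$ and the prime factors of $N$,
the quadratic nonresidues modulo these primes are as follows.
\begin{center}
\begin{tabular}{rl}
\toprule
$p$ & Nonresidues modulo $p$\\
\midrule
$5$    & $2,\ 17,\ 47$\\
$17$   & $5,\ 31,\ 2239$\\
$31$   & $-1,\ 17$\\
$47$   & $-1,\ 5,\ 31,\ 2239$\\
$2239$ & $-1,\ 17,\ 31$\\
\bottomrule
\end{tabular}
\end{center}
Note that $799=17\cdot47$ and $69409=31\cdot2239$, and put
\begin{align*}
\xi_0&=\{1,1,2,N/2\}=\delta((N,0)),\\
\xi_1&=\{31,10,2239,799\},\\
\xi_2&=\{1,7990,69409,1\}=(69409,69409,1),\\
\xi_3&=\{1,N/94,94,1\}=(94,94,1).
\end{align*}
The classes $\xi_1,\xi_2,\xi_3$ satisfy~\eqref{EQ:local}. The first two are
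trivial over $\QQ_2$, and the covering for $\xi_3$ has a $2$-adic point with
$(u,z,w)=(7,1,2)$, because $N/94\equiv45\bmod8$. So all four classes lie in~$S^+$.

We claim that they form a basis. Let $\{\alpha,\beta,\sigma,\tau\}$ be in~$S^+$.
Multiplying by an element of $\langle\xi_0,\xi_2\rangle$, we arrange that
$2239\mid\beta$. Multiplying by a power of $\xi_1\xi_2$, we arrange also that
$31\mid\beta\sigma$. Multiplying by a power of $\xi_3$, we arrange also that
$47\mid\beta\tau$. The exponents in each step are unique modulo $2$, so the
$\xi_i$ are independent. Now we apply~\eqref{EQ:local}. The condition at $2239$
forces $17$ and $31$ to divide the same one of the four factors. The condition
at $31$ then excludes $31\mid\sigma$, so $17\cdot31\mid\beta$. The condition at
$17$ gives $5\mid\beta$. The condition at $47$ excludes $47\mid\tau$, so
$47\mid\beta$. Finally, the condition at $5$ gives $2\mid\beta$, and the class
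is trivial. Therefore $\xi_1,\xi_2,\xi_3$ form a basis of
$\overline{S}=S/\delta(\calE[2])$.

\emph{The Cassels--Tate pairing.}
This is an alternating pairing on $\overline{S}$, and we compute it by the
formula of Cassels~\cite{Cassels} (see also~\cite{FSS}). Given a class $\xi$
with covering~\eqref{EQ:cover}, let $L$ and $L'$ be the linear forms that define
the tangent lines at primitive integral points of the conics
\[
\sigma z^2+\tau w^2=2\alpha u^2 \quad\text{and}\quad
\alpha u^2-\beta v^2=\tau w^2,
\]
scaled to have coprime integer coefficients. For each place $p$, let $q_p$ be a
local point of~\eqref{EQ:cover} at which $LL'\ne0$. Then for $(d,d,1)\in S$ the
pairing is the product of Hilbert symbols
\[
\langle\xi,(d,d,1)\rangle=\prod_{p\mid N\infty}\bigl(L(q_p)L'(q_p),\,d\bigr)_p.
\]
(This is Cassels's formula for the class $\xi\cdot\delta((0,0))$, which has the
same covering curve, with the roles of $u,v$ and of $z,w$ interchanged.) For
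$d=69409$ only $p=31$ and $p=2239$ can contribute, and for $d=94$ only $p=2$ and
$p=47$ can, because $d$ is a square at the other places in the product.

For $\xi_1$, the points $(u,z,w)=(7,1,1)$ and $(u,v,w)=(19,20,3)$ give
\[
L=2239z+799w-434u,\qquad L'=589u-200v-2397w.
\]
For $p=31,47,2239$ take $q_p=(7:v:1:-1)$ with $v^2=72$. Then $LL'$ is
$-3995(163-5v)$ up to squares.
\begin{itemize}
\item For $p=31$ choose $v\equiv17$. The value is $4\cdot16$ modulo $31$, so the
symbol with $69409$ is~$1$.
\item For $p=2239$ choose $v\equiv-93/20$. Modulo $2239$ and up to squares, the
value is $-17\cdot47\cdot149$. Since $2239\equiv4\bmod149$, this is a residue,
and the symbol with $69409$ is~$1$.
\item For $p=47$ choose $v\equiv5$. The value is $-94$ times a unit congruent to
$15^2$, so the symbol with $94$ is~$1$.
\end{itemize}
For $p=2$ take $q_2=(19:20:z:-3)$. Here $(2239z)^2=2239\cdot15191\equiv41\bmod64$,
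so we may choose $2239z\equiv13\bmod32$. Then $L\equiv-6\bmod32$ and
$L'=2\cdot7191$, so $LL'$ is $3$ up to squares, and $(3,94)_2=1$. We conclude
that
\[
\langle\xi_1,\xi_2\rangle=\langle\xi_1,\xi_3\rangle=1.
\]

For $\xi_3$, the points $(u,z,w)=(7,1,2)$ and $(u,v,w)=(1,0,1)$ give
$L=47z+w-7u$ and $L'=u-w$. For $p=31,2239$ take $q_p=(1:0:r/94:-1)$ with
$r^2=94$, so that $LL'=r-16$. Modulo $31$ we may take $r\equiv1$, and $-15$ is a
residue. Modulo $2239$ we may take $r\equiv31/35$, and then
$r-16\equiv-23^2/35$. This is a nonresidue, because $5$ and $7$ are residues.
Hence
\[
\langle\xi_3,\xi_2\rangle=-1.
\]

\emph{Conclusion.}
The radical of the pairing on $\overline{S}$ is therefore generated by~$\xi_1$.
The group $\overline{S}$ is the $2$-torsion of the $2^\infty$-Selmer group, and
the pairing is alternating and nondegenerate on the quotient of the latter by
its maximal divisible subgroup. So the dimension of the radical exceeds the
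$\ZZ_2$-corank by an even nonnegative integer, and the corank is~$1$. By the
$2$-converse theorem, $\calE(\QQ)$ has rank~$1$. Its image in $\overline{S}$ is
nontrivial and lies in the radical, so $\xi_1\in\delta(\calE(\QQ))$. The covering
for $\xi_1$ is~\eqref{EQ:128}, and so this curve is isomorphic to $\calE$
over~$\QQ$.
\end{proof}

\begin{remark}
In place of the $2$-converse theorem, it would be enough to know that the
$2$-primary part of the Tate--Shafarevich group of the single curve $\calE$ is
finite.
\end{remark}

\section{The remaining groups}
\label{S:rest}

Nineteen entries of Table~\ref{T:groups} remain. We include the starred ones,
since we need to know that one factor can be held fixed.

\begin{theorem}
\label{T:rest}
Every group in Table~\textup{\ref{T:groups}} is attainable by covers of degree
$2$ or~$3$.
\end{theorem}

\begin{proof}
We give a seed for each remaining group. The letters (a)--(e) refer to
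Proposition~\ref{P:seed}.

\emph{Diagonal seeds.}
If $n=2$, $F_0=E$, and $\psi$ is the identity, then $(P,Q)\mapsto(P-Q,2Q)$
identifies $J_0$ with $E\times E$, and $\pi_{F_0}$ with the second projection.
So for $B\subseteq A=E(\QQ)_\tors$ we obtain a seed of type $(2,B)$ for
$A\times B$. This gives six groups.
\begin{center}
\begin{tabular}{lllll}
\toprule
Group & $A$ & $B$ & $E$ & Case\\
\midrule
$[4,12]$    & $[12]$  & $[4]$   & the curve~\eqref{EQ:12}     & (a)\\
$[2,2,2,6]$ & $[2,6]$ & $[2,2]$ & the curve~\eqref{EQ:26}, $s=9$ & (a)\\
$[5,10]$    & $[10]$  & $[5]$   & $E_{10}^2$                  & (b), $p=11$\\
$[6,12]$    & $[12]$  & $[6]$   & the curve~\eqref{EQ:12}     & (c), $p=5$\\
$[2,6,6]$   & $[2,6]$ & $[6]$   & the curve~\eqref{EQ:26}, $s=9$ & (c), $p=5$\\
$[2,2,4,8]$ & $[2,8]$ & $[2,4]$ & $y^2=x(x+81)(x+256)$        & (d), $p=7$\\
\bottomrule
\end{tabular}
\end{center}

\emph{The groups $[21]$ and $[3,9]$.}
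Let $E$ have a rational point of order $7$ or~$9$, and let $K$ be the cubic field
generated by a point of order~$2$. Choose $\eta\in K^*$ such that $1/\eta$ has
trace~$0$, so that the minimal polynomial of $\eta$ is $x^3+ux^2+v$. The curve
$F_0\colon y^2=x^3+(ux-v)^2$ has the point $(0,v)$ of order $3$ and the point
$(-\eta^2,0)$ of order~$2$. So $F_0[2]\cong E[2]$, and (a) applies.

\emph{The groups $[35]$, $[40]$, $[45]$, and $[60]$.}
Take $(E,F_0)$ to be
\[
(E_7^{-1},E_5^{1/26}),\quad(E_8^{5/3},E_{10}^5),\quad
(E_9^{-5},E_5^{93/10}),\quad(E_{12}^{3/2},E_{10}^{-1/8}),
\]
respectively; the first and third pairs are from~\cite{HLP}. In each pair the two
discriminants have the same square class $D$, namely $-26$, $89$, $-930$,
and~$55$. Once we know that $E[2]\cong F_0[2]$, we have a seed of type $(2,[5])$
for $E(\QQ)_\tors\times[5]$, and (b) applies.

For the second and fourth pairs the isomorphism is clear, since each curve has a
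rational point of order~$2$. The other four curves have no such point; for the
two curves $F_0$, reduce modulo $3$ and $7$, respectively. All four are
semistable, with multiplicative reduction at~$2$, so each inertia group acts on
the $2$-torsion through a group of order at most~$2$. Each $2$-division field is
thus an unramified cyclic cubic extension of $\QQ(\sqrt D)$. The class numbers
for $D=-26$ and $D=-930$ are $6$ and~$24$, so this extension is unique, and
$E[2]\cong F_0[2]$.

\emph{The groups $[8,8]$ and $[4,16]$.}
Let $E$ and $P$ be as in the proof of Theorem~\ref{T:48}. Glue $E$ to itself
along an automorphism of $E[2]$ that moves~$4P$. Then $\varphi$ is injective on
$\langle P\rangle\times\langle P\rangle$, which gives a seed for $[8,8]$ of type
$(2,[4])$.

Next let $F_0$ be $y^2=x(x+9)(x+25)$, with the point $Q=(-15,30)$ of order~$4$.
Match the roots $-256,-81,0$ of $E$ with the roots $-25,0,-9$ of~$F_0$. Then
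$\delta(Q)=(10,-15,-6)=\delta(P)$, so there is a rational point $R$ with
$\pi(R)=(P,Q)$. It has order $16$, and $8R=\varphi(4P,0)\ne\varphi(0,2Q)$. So $R$
and $\varphi(0,Q)$ give a seed for $[4,16]$ of type $(2,[4])$. In both cases (a)
applies.

\emph{The groups $[2,30]$, $[3,24]$, and $[2,2,24]$.}
In each case we give a curve $F_0$ with a point $Q$ of order~$3$, and a point
$P\in E(\QQ)$ compatible with $(0,0)\in F_0(\QQ)$. Choose a rational point $R$
with $\pi(R)=(P,(0,0))$, and let $G$ be generated by $R$, $\varphi(0,Q)$, and the
image of $E(\QQ)_\tors$. This is a seed of type $(2,[6])$, and
$\#G=6\cdot\#E(\QQ)_\tors$.

For $[2,30]$, let $E$ be the curve
\begin{equation}
\label{EQ:10}
y^2=x(x^2-50x+2673),
\end{equation}
on which $(33,264)$ has order~$10$, and let $P=(0,0)$. Let $F_0$ be
$y^2=x(x^2-354x+35937)$, with $Q=(121,968)$. Match the root
$\theta=25+32\sqrt{-2}$ with $\theta'=177-48\sqrt{-2}$. Compatibility holds
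because $\theta\theta'=(93+24\sqrt{-2})^2$. Here $R$ has order $2$, and (c)
applies with $p=11$.

For $[3,24]$, let $E$ be the curve~\eqref{EQ:12}, with the point $P=(96,288)$ of
order~$4$. Let $F_0$ be $y^2=x(x^2-39x+384)$, with $Q=(16,16)$. Match
$\theta=(183-15\sqrt{-15})/2$ with $\theta'=(39+\sqrt{-15})/2$. Compatibility
holds because $-\theta'(96-\theta)=\bigl((33-9\sqrt{-15})/2\bigr)^2$. Here $R$
has order~$8$, and (c) applies with $p=5$.

For $[2,2,24]$, let $E$ be $y^2=x(x+21^4)(x+20^4)$, which has torsion $[2,8]$, and
let $P=(-21^4,0)$. Let $F_0$ be the curve~\eqref{EQ:26} with $s=-61/20$. Match
the roots $-21^4,-20^4,0$ with the roots of~\eqref{EQ:26} in the order written.
Both Kummer classes are $(41,-41,-1)$. Here $R$ has order~$2$, and (c) applies
with $p=41$.

\emph{The groups $[2,14]$ and $[2,2,10]$.}
By (e), it suffices to give a curve $E$ with a rational point of order $7$ or
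$10$, and an anti-isometry $E[3]\to F_0[3]$, where $F_0$ has full rational
$2$-torsion and $j(F_0)\ne1728$. Note that a $2$-isogeny restricts to an
anti-isometry on $3$-torsion.

By the second entry of \cite[Table~1]{Howe}, the curve 294b2 has a point of order
$7$ and can be $3$-glued to the curve 294c1, which is $y^2=x(x^2+217x+12544)$.
The latter is $2$-isogenous to $y^2=x(x-7)(x-448)$, which in turn is
$2$-isogenous to $F_0\colon y^2=x(x+343)(x+567)$. This gives $[2,14]$.

Finally, write the curve~\eqref{EQ:10} as $y^2=f$. Its $3$-division polynomial is
\[
(3x+45)f-(x-81)(19x-891)(5x+99),
\]
so its nine flexes lie on the smooth plane cubic
\[
F_0\colon (3x+45)y^2=(x-81)(19x-891)(5x+99).
\]
The two cubics thus belong to the same Hesse pencil. With the common origin
$(0:1:0)$, they have the same $3$-torsion and the same Weil pairing
(see~\cite{RS}). The curve $F_0$ has full rational $2$-torsion, with Legendre
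parameter $-343/9$. We take $E$ to be the quotient of~\eqref{EQ:10} by $(0,0)$,
which again has a point of order~$10$. This gives $[2,2,10]$.
\end{proof}

\section{Groups that do not occur}
\label{S:bound}

Faltings's theorem will leave us with a short list of candidates. To remove
those that are not in the table, we need to know where $-1$ can appear in the
Kummer class of a torsion point. In the next lemma $n=2$.

\begin{lemma}
\label{L:signs}
Let $X$ be an elliptic curve over $\QQ$.
\begin{enumerate}
\item If $X(\QQ)_\tors\cong[2,6]$ and $T$ has order $2$, then the $T$-coordinate
of $\delta(T)$ is not~$-1$.
\item If $X(\QQ)_\tors\cong[2,8]$, then in the notation of~\eqref{EQ:24}, the
only coordinate of an element of $\delta(X(\QQ)_\tors)$ that equals $-1$ is the
$T_1$-coordinate of $\delta(T_2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use the model~\eqref{EQ:26} with $T=(0,0)$. The coordinate in question
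is $(s^2-1)(s^2-9)$. If this were $-1$ modulo squares, then $-s^2$ would be the
$x$-coordinate of a rational point on $y^2=x(x+1)(x+9)$. This curve has conductor
$48$ and Mordell--Weil group $[2,4]$ (see~\cite{Cremona}), and its affine
rational points have $x\in\{0,-1,-9,\pm3\}$. So $s\in\{0,\pm1,\pm3\}$, which is
excluded.

For (2), use the model $y^2=x(x+a^4)(x+b^4)$. We use Fermat's results that
$x^4\pm y^4=z^2$ has no solutions in nonzero integers, and that the area of a
rational right triangle is not a square. They show that neither $2ab$ nor
$a^4-b^4$ is a square up to sign. Comparing first coordinates, we see that the
four elements of $\delta(X(\QQ)_\tors)$ are the trivial class, the class
$\delta(T_2)=(-1,a^4-b^4,b^4-a^4)$, and the classes~\eqref{EQ:28} for
$(a,\pm b)$.

By symmetry it remains to show that $ac(b+c)(a+b)$ is not a square up to sign.
Since $b+c$ divides $a^2$, the factors $a(b+c)$, $c$, and $a+b$ are pairwise
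coprime, so each would be a square up to sign. If $a$ is odd, then $b+c$ is a
square, so $|a|$ and $c$ are squares, and $c^2-a^2=b^2$ is impossible. If $a$ is
even, then $a=2kl$, $b+c=2k^2$, and $c=k^2+l^2$ with $k$ and $l$ coprime. Then
$|k|$, $|l|$, and $c$ are all squares, which is again impossible.
\end{proof}

\begin{theorem}
\label{T:bound}
Fix an elliptic curve $E$ over $\QQ$ and an integer $n\ge2$. There is a finite set
$\Sigma\subset\QQ$ such that if $J$ is an $n$-gluing of $E$ with a curve $F$, and
$j(F)\notin\Sigma$, then $J(\QQ)_\tors$ embeds in a group of
Table~\textup{\ref{T:groups}}.
\end{theorem}

\begin{proof}
Put $G=J(\QQ)_\tors$, $A=E(\QQ)_\tors$, and $B=\pi_F(G)\subseteq F(\QQ)_\tors$.
We have an exact sequence
\[
0\to A\to G\to B\to0.
\]
For a prime $\ell\nmid n$ the isogeny $\pi$ is an isomorphism on $\ell$-primary
torsion, so the $\ell$-primary parts satisfy $G_\ell\cong A_\ell\times B_\ell$.
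Also $A[n]\cong F(\QQ)[n]$.

Let $K$ be the number field generated by the points $P'\in E(\Qbar)$ with
$nP'\in A$. It depends only on $E$ and~$n$. The points of $F[n]=\psi(E[n])$ are
defined over~$K$. If $\varphi(P',Q')\in G$, then $P'$ is defined over $K$, and
the relation $\sigma Q'-Q'=\psi(\sigma P'-P')$ shows that $Q'$ is too. So every
point $Q'$ with $nQ'\in B$ is defined over~$K$. If $B\cong[M_1,M_2]$ with
$M_1\mid M_2$, then $F$ gives a $K$-point of $X_1(nM_1,nM_2)$. By Mazur's theorem
there are finitely many possibilities for~$B$. So by Faltings's
theorem~\cite{Faltings} we can choose $\Sigma$ so that $j(F)\notin\Sigma$ forces
this modular curve to have genus at most~$1$. By~\eqref{EQ:genus}, and since
$B\not\cong[3,3]$, we are left with the following possibilities:
\begin{itemize}
\item $n\ge5$ and $B=0$;
\item $n=4$ and $\#B\le2$;
\item $n=3$ and $B$ is one of $0$, $[2]$, $[3]$, $[2,2]$;
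\item $n=2$ and $B$ is $[2,2]$, $[2,4]$, or cyclic of order at most~$6$.
\end{itemize}

Say that a group is \emph{listed} if it embeds in a group of
Table~\ref{T:groups}. The groups in Mazur's theorem are listed, and so is every
abelian group whose order divides $48$ or~$20$.

Moreover, $G$ is listed whenever its order divides~$64$. Indeed, $G$ then has at
most $4$ generators. Its exponent is at most $16$: this follows
from~\eqref{EQ:n} if $n=2$, from $G\cong A\times B$ if $n=3$, and from $\#B\le2$
otherwise. And $G$ does not contain $[4,4,4]$, since the Weil pairing on such a
subgroup of $J[4]$ would take the value $\sqrt{-1}$. Every group with these
properties embeds in $[4,16]$, $[8,8]$, $[2,2,2,16]$, or $[2,2,4,8]$.

\emph{The case $n\ge4$.}
Either $G=A$, or $n=4$, $\#A$ is even, and $\#G=2\cdot\#A$ divides $20$, $24$,
or~$32$. So $G$ is listed.

\emph{The case $n=3$.}
If $B\subseteq[2,2]$, then $G\cong A\times B$ embeds in $[2,14]$, $[2,18]$, or
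$[2,2,10]$, or has order dividing $48$ or~$64$. If $B\cong[3]$, then $3$ divides
$\#A$. For $A\cong[9]$, the group $G$ is $[27]$ or $[3,9]$. Otherwise $\#G$
divides $36$, so $G$ embeds in $[36]$, $[2,18]$, or $[6,12]$.

\emph{The case $n=2$ and $B\cong[5]$.}
By Mazur's theorem $F$ does not have full rational $2$-torsion, so $A$ is cyclic.
Then $G\cong A\times[5]$ embeds in $[35]$, $[40]$, $[45]$, $[60]$, or $[5,10]$.

\emph{The case $n=2$ and $\#B\mid6$.}
If $\#A$ is odd then so is $\#B$, and $G\cong A\times B$ embeds in $[15]$, $[21]$,
or $[3,9]$. If $A\cong[10]$, then $G$ embeds in $[60]$ or $[2,30]$. If $\#A$ is
$6$ or $12$, then $G_3\subseteq[3,3]$ and $\#G_2\le8$, so $G$ embeds in $[3,24]$,
$[6,12]$, or $[2,6,6]$. If $A$ is a $2$-group, then $\#G$ divides $48$ or $64$,
unless $A\cong[2,8]$ and $B\cong[6]$. In that case $G$ is $[2,48]$, $[2,2,24]$,
or $[4,24]$, and $F(\QQ)_\tors\cong[2,6]$.

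Suppose $G\cong[4,24]$, and label $E[2]$ as in~\eqref{EQ:24}. Every element of
order $2$ in $G$ is a double, so $\varphi(T_2,0)=2R$ for some $R\in G$.
By~\eqref{EQ:n} we have $\pi(R)=(T_2+T,\psi T)$ for some $T\in E[2]$, and this
pair is compatible. Since $\delta(T_2)$ is nontrivial, $T\ne0$. Since $F$ has no
rational point of order~$4$, the class $\delta(\psi T)$ is nontrivial. So
$\delta(T_2+T)$ is nontrivial, which forces $T=T_1$. But then the
$\psi T_1$-coordinate of $\delta(\psi T_1)$ equals the $T_1$-coordinate of
$\delta(T_3)$, which is~$-1$. This contradicts Lemma~\ref{L:signs}(1).

\emph{The case $n=2$ and $\#B\in\{4,8\}$.}
Here $\#A$ is even, and $A$ is noncyclic if $B$ is. So $\#G$ divides $48$ or
$64$, unless $(A,B)$ is one of
\[
([10],[4]),\qquad([2,6],[2,4]),\qquad([2,8],[2,4]).
\]
In the first two cases, choose $R\in G_2$ such that $\pi(R)=(P,Q)$ with $Q$ of
order~$4$. Then $2P=0$, so $4R=\varphi(0,2Q)$ has order $2$, and $R$ has
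order~$8$. In the first case this gives $G\cong[40]$.

In the last two cases, let $U_1,U_2,U_3$ be the points of order $2$ on~$F$, with
$U_1\in2B$. Since $U_2\in B$, some $P\in A$ is compatible with~$U_2$.
By~\eqref{EQ:24}, we have $\delta(U_2)=\delta(U_3)$, and the
$\psi^{-1}U_1$-coordinate of $\delta(P)$ is~$-1$.

If $A\cong[2,6]$, we may take $P$ to have order~$2$. Lemma~\ref{L:signs}(1) shows
that $\psi P\ne U_1$, so $(P,\psi P)$ is compatible. By Lemma~\ref{L:compatible}
we have $\#G[2]\ge8$. Since $G_2$ has order $32$ and contains a point of
order~$8$, we get $G\cong[2,2,24]$.

If $A\cong[2,8]$, then Lemma~\ref{L:signs}(2) shows that $\psi T_1=U_1$ and
$\delta(P)=\delta(T_2)$. So $(T,\psi T)$ is compatible for every $T\in E[2]$, and
$\#G[2]=16$. Since $G$ has order $128$ and contains a point of order~$8$, it is
$[2,2,4,8]$ or $[2,2,2,16]$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{T:main}}]
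By Theorem~\ref{T:rest}, every listed group is attainable. Conversely, suppose $G$
is attainable by covers of $E_0$ of degree at most~$d$. The Jacobians of these
covers are $n$-gluings with $n\le d$, in which one factor lies in the finite
isogeny class of~$E_0$. So infinitely many of them share the same $n$ and the
same factor~$E$, and Theorem~\ref{T:bound} shows that $G$ is listed.

Finally, no group in Table~\ref{T:groups} embeds in another. So in the family we
constructed for a group $G$ of the table, Theorem~\ref{T:bound} shows that all
but finitely many of the Jacobians have torsion subgroup exactly~$G$.
\end{proof}

Corollary~\ref{C:orders} follows by listing the divisors of the exponents of the
groups in the table.

\begin{remark}
The orders $28$, $63$, and $70$ do occur for glued Jacobians~\cite{HLP,Howe}, but
Theorem~\ref{T:bound} shows that each pair $(E,n)$ accounts for only finitely
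many examples. Our results say nothing about families in which both elliptic
factors vary, or in which the degree is unbounded.
\end{remark}

\end{document}
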